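\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Stab}{Stab}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\acting}{\curvearrowright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Free transitive actions on real trees and their products:\\ line stabilisers and simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

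\begin{document}
\maketitle

\begin{abstract}
We determine exactly which valences and which families of line stabilisers occur in free transitive actions on real trees. In particular, the complete real tree of valence $\kappa\geq3$ admits such an action if and only if $\kappa^{\aleph_0}=\kappa$, and each possible family of stabilisers is then realised by $2^\kappa$ pairwise non-isomorphic groups. Among incomplete trees, every valence $\kappa\geq4$ occurs.

We also construct simple groups acting freely and transitively on products of two or more complete real trees, with prescribed flat stabilisers, and we show that a BMW group embeds in such an action if and only if it is torsion-free. These results sharpen the main theorem of a recent paper of Azuelos and answer both questions posed in its introduction.
\end{abstract}

\tableofcontents

\section{Introduction}

A free transitive isometric action on a metric space amounts to a group law on that space for which the metric is left-invariant. It is a continuous counterpart of the action of a group on its Cayley graph, and one would like to know which spaces carry such a law and how much of the algebra is dictated by the geometry. Azuelos \cite{Az} recently showed that real trees and their products carry a great many of them. We find the exact limits of this flexibility for line stabilisers in a single tree, and we show that in a product of trees it extends as far as simple groups. Throughout, actions are by isometries and $\cc=2^{\aleph_0}$.

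\paragraph{$\R$-trees.}
The \emph{directions} at a point $x$ of a real tree $T$ are the components of $T-\{x\}$, and $T$ has \emph{valence} $\kappa$ if there are $\kappa$ directions at every point. For each cardinal $\kappa\geq2$ there is a unique complete real tree $T_\kappa$ of valence $\kappa$, and it is homogeneous \cite{MNO,Ni}.

If $G$ acts freely on $T$, then the stabiliser of a line acts on that line as a group $H\leq\R$ of translations, and $H$ is either cyclic (possibly trivial) or dense. The \emph{spectrum} of the action is the function $\iota$ which assigns to each $H\leq\R$ the number of orbits of lines whose stabiliser acts as $H$.

Chiswell--M\"uller \cite{CM12} constructed free transitive actions of free products of copies of $\R$ on incomplete trees. Actions on $T_\cc$ come from work of Berestovski\u{\i}--Plaut \cite{BP} and of Casals-Ruiz, Hagen and Kazachkov \cite[Section~38]{CRHK}, who obtained different values of $\iota(\R)$. The main theorem of \cite{Az} (Theorem~4.1 there) says that, on $T_\cc$, the values of $\iota$ on dense subgroups can be prescribed arbitrarily, provided that their sum is at most $\cc$. It is also shown there that $T_\kappa$ has no free transitive action if $3\leq\kappa<\cc$. Our first result treats every valence and every subgroup of $\R$, and does not assume completeness. Put
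\[
\sigma(\iota)=2\sum_{H\text{ dense}}[\R:H]\,\iota(H).
\]

\begin{theoremintro}[Theorem~\ref{thm:spectrum}]\label{A}
Let $\kappa\geq3$ be a cardinal and let $\iota$ be a cardinal-valued function on the subgroups of $\R$. There is a free transitive action with spectrum $\iota$ on some real tree of valence $\kappa$ if and only if the following hold:
\begin{itemize}
\item[\rm(S1)] $\iota(\{0\})=\kappa^{\aleph_0}$, and $\iota(\lambda\Z)=\max\{\kappa,\cc\}$ for every $\lambda>0$;
\item[\rm(S2)] $\sigma(\iota)\leq\kappa$;
\item[\rm(S3)] if $\kappa<\cc$, then $\sigma(\iota)\geq4$.
\end{itemize}
The tree can be chosen complete if and only if, in addition, $\kappa^{\aleph_0}=\kappa$.
\end{theoremintro}

The group can always be taken to be the free product of a free group with $\iota(H)$ copies of each dense $H$. For example, the free group of rank $\cc$ acts freely and transitively on $T_\cc$. On the other hand, no group does so on $T_\kappa$ when $\kappa$ is the supremum of $\cc,\cc^+,\cc^{++},\dots$.

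For finite $\kappa$, conditions (S2) and (S3) say that $\R$ is the only dense stabiliser and $2\leq\iota(\R)\leq\kappa/2$. So valence $3$ is impossible and every valence $\kappa\geq4$ occurs. This corrects the second part of \cite[Theorem~4.2]{Az}, also quoted in \cite{Az2}, according to which a finite valence must be even and determines the action. Remark~\ref{rem:five} gives an example of valence $5$ and locates the discrepancy.

The count of $2^\cc$ groups acting on $T_\cc$ in \cite[Corollary~B]{Az} is obtained by varying the spectrum. In fact the maximal number is attained for each spectrum separately, in every possible valence.

\begin{theoremintro}[Theorem~\ref{thm:count}]\label{B}
If some free transitive action on $T_\kappa$, $\kappa\geq3$, has spectrum $\iota$, then exactly $2^\kappa$ isomorphism classes of groups admit such an action.
\end{theoremintro}

\paragraph{Actions on products of trees.}
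Burger and Mozes \cite{BM} found simple groups acting freely and cocompactly on products of two simplicial trees. In the continuous setting, \cite[Section~6.3]{Az} provides an irreducible free transitive action on $T_\cc\times T_\cc$, and \cite[Question~1.1]{Az} asks whether a simple group can act freely and coboundedly on a product of complete real trees. We show that it can even act transitively, with prescribed flat stabilisers.

Let $N$ be a non-empty finite or countable set, let $\mathbf R=\ell^1(N)$, and let $\mathbf T_\kappa$ be the $\ell^1$ product of $|N|$ copies of $T_\kappa$. By a \emph{flat} we mean a product of lines, one in each factor. Let $\mathcal I=\mathbf R\rtimes\{\pm1\}^N$ be the group of factor preserving isometries of $\mathbf R$. A subgroup of $\mathcal I$ is \emph{essential} if, for each coordinate, some element acts on that coordinate as a non-trivial translation. Every subgroup acting coboundedly is essential.

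\begin{theoremintro}[Theorem~\ref{thm:flats}]\label{C}
Let $|N|\geq2$ and let $\kappa$ be infinite with $\kappa^{\aleph_0}=\kappa$. Let $(H_j)_{j\in J}$ be a family of at most $\kappa$ non-cyclic essential subgroups of $\mathcal I$, each acting freely on $\mathbf R$. Then there is a \textbf{simple} group $G$ with a free, transitive, factor preserving action on $\mathbf T_\kappa$ such that the orbits of flats with non-cyclic essential stabiliser have a set of representatives $(F_j)_{j\in J}$ with $\Stab_G(F_j)\acting F_j$ isomorphic to $H_j\acting\mathbf R$.
\end{theoremintro}

The closest earlier result is \cite[Theorem~6.1]{Az}, where $\kappa=\cc$, the $H_j$ are dense groups of translations, and simplicity is not obtained. (That theorem also allows some factors to be lines.) Our hypotheses on $N$, $\kappa$ and $|J|$ are all necessary; see Remark~\ref{rem:sharp}. For $J=\emptyset$ we get a simple group which acts freely and transitively on $T_\cc\times T_\cc$ and does not contain $\Z^2$. There are $2^\kappa$ simple groups acting freely and transitively on $\mathbf T_\kappa$ (Corollary~\ref{cor:many}). In contrast with Theorem~\ref{A}, we do not determine the flats whose stabilisers are cyclic or inessential.

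A \emph{BMW group} acts freely and transitively on the vertices of a product of two locally finite simplicial trees, preserving the factors. Those with a positive presentation are embedded in free actions with dense orbits in \cite[Section~6.4]{Az}, and \cite[Question~1.2]{Az} asks which ones embed in free transitive actions on products of complete trees.

\begin{corollaryintro}[Corollary~\ref{cor:BMW}]
A BMW group embeds, equivariantly and isometrically, in a free transitive action on a product of two complete real trees if and only if it is torsion-free.
\end{corollaryintro}

\paragraph{A strategy for extending free actions.}
The groups in \cite{Az} are built explicitly from spaces of functions. We start instead with a small action having the desired stabilisers, and we enlarge it.

\begin{theoremintro}[Theorem~\ref{thm:embed}]\label{E}
Let $\kappa$ be infinite with $\kappa^{\aleph_0}=\kappa$. Every free, factor preserving action of a group $\Gamma$ on an $\ell^1$ product of $|N|$ real trees of cardinality at most $\kappa$ extends to a free transitive action of a group $G$ on $\mathbf T_\kappa$, in such a way that $\Gamma$ is malnormal in $G$ and every non-cyclic solvable subgroup of $G$ is conjugate into $\Gamma$. One can take $G$ to be the free product of $\Gamma$ with a free group or, if $|N|\geq2$, to be simple.
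\end{theoremintro}

Chiswell--M\"uller \cite[Theorem~5.4]{CM10} embedded every free action on a real tree in a free transitive action on a tree which is in general incomplete, and Basarab \cite{Ba} proved an analogue for median algebras by an iterated construction. We alternate a step of this kind with metric completion, $\omega_1$ times. Simplicity comes from iterated HNN extensions, as in \cite{HNN}. These keep the action free because the stable letter can be made hyperbolic in one factor while axes are glued together in the others.

\section{Preliminaries}

\subsection{Isometries of real trees}

The following facts can be found in \cite[Chapters~2 and~3]{Ch}. Connected subsets, completions and directed unions of real trees are real trees. For an isometry $g$ of a real tree, the points which are moved the least distance $\|g\|$ form a non-empty closed subtree $A_g$, and
\[
d(x,gx)=\|g\|+2d(x,A_g).
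\]
If $\|g\|=0$, then $g$ is \emph{elliptic} and fixes the midpoint of every segment $[x,gx]$. Otherwise $g$ is \emph{hyperbolic} and its \emph{axis} $A_g$ is the only $g$-invariant line. In both cases $\|g\|=\lim d(x,g^nx)/n$, so $\|g\|$ does not change when the tree is enlarged.

In a free action, we call a line \emph{dense} if its stabiliser is non-cyclic.

\begin{lemma}\label{lem:overlap}
Let $G$ act freely on a real tree and let $g,h\in G-\{1\}$. If $A_g\cap A_h$ contains a segment of length $\|g\|+\|h\|$, then $A_g=A_h$. In particular, distinct dense lines share at most one point.
\end{lemma}
\begin{proof}
After passing to inverses, $g$ and $h$ both translate the segment away from an endpoint $x$. Then $ghx=hgx$, so $g$ and $h$ commute by freeness. Thus $g$ preserves $A_h$, and $A_g=A_h$. A dense line is the axis of elements with arbitrarily small translation length, which gives the last statement.
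\end{proof}

\subsection{Products}

The $\ell^1$ \emph{product} of pointed real trees $(X_i,o_i)_{i\in N}$ is
\[
X=\Big\{x\in\prod_i X_i:\sum_i d(o_i,x_i)<\infty\Big\},\qquad d(x,y)=\sum_i d(x_i,y_i),
\]
with basepoint $o=(o_i)$. Suppose that $G$ acts on each $X_i$. Write $|g|_i=d(o_i,go_i)$, and write $\|g\|_i$ for the translation length in $X_i$. These actions induce an action on $X$ exactly when $\sum_i|g|_i<\infty$ for all $g$ in a generating set, and an action obtained in this way is \emph{factor preserving}. If $g$ is elliptic in every factor, then the midpoints of the segments $[o_i,go_i]$ form a fixed point in $X$. Hence
\begin{equation}\label{eq:free}
G\acting X\text{ is free}\iff\text{each }g\neq1\text{ has }\|g\|_i>0\text{ for some }i.
\end{equation}
In particular, $G$ is then torsion-free.

A \emph{flat} is a non-empty set $X\cap\prod_iL_i$, where each $L_i\subseteq X_i$ is a line. It can be identified factor by factor with $\mathbf R$. In a free factor preserving action, its stabiliser embeds in $\mathcal I$ and is therefore solvable.

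\subsection{Graphs of actions}

We use Bass--Serre theory \cite{Se} and the following standard gluing construction; see \cite{Le,Gu}. Take a graph of groups with fundamental group $G$ and Bass--Serre tree $S$. Suppose that each vertex group $G_v$ acts on a real tree $Y_v$, that each edge group $G_e$ acts on a point or a line $Y_e$, and that each inclusion $G_e\to G_v$ comes with an equivariant isometric embedding $Y_e\to Y_v$. Place a copy of the appropriate tree at every vertex of $S$ and, along every edge of $S$, identify the two images of $Y_e$. Call the resulting $G$-space $Y$. The stable letter of a loop $e$ carries one image of $Y_e$ to the other.

\begin{lemma}\label{lem:glue}
The space $Y$ is a real tree in which each copy embeds isometrically. If every $Y_e$ is a point, then the following also hold.
\begin{itemize}
\item[\rm(i)] If $g$ is hyperbolic in $S$, then its translation length in $Y$ is $\sum_w d(p_w^-,p_w^+)$. Here $w$ runs over the vertices of the axis of $g$ in $S$, modulo $\la g\ra$, and $p_w^\pm$ are the attaching points of the two edges of this axis at $w$.
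\item[\rm(ii)] Distinct copies share at most one point. The set of $G$-orbits of directions in $Y$ is the disjoint union, over the vertices $v$ of the graph of groups, of the sets of $G_v$-orbits of directions in $Y_v$.
\end{itemize}
\end{lemma}
\begin{proof}
Gluing real trees $Y_1,Y_2$ along a common closed subtree $Z$ amounts to attaching the closure of each component of $Y_2-Z$ to $Y_1$ at a single point, and so gives a real tree. Points and lines are closed. By induction, the copies over any finite subtree of $S$ form a real tree, and $Y$ is the directed union of these.

If every $Y_e$ is a point, then a geodesic from the copy at $w$ to the copy at $w'$ runs through the attaching points of the edges of $[w,w']$ in order. This gives (i). It also shows that every direction in $Y$ has an initial segment in exactly one copy, which gives (ii).
\end{proof}

The \emph{wedge} of a family of actions $G_j\acting(Y_j,o_j)$ is the action of $\ast_jG_j$ obtained from a star-shaped graph of groups, whose centre carries the trivial group acting on a point $o$, attached to each $o_j$. For a reduced word $g=g_1\cdots g_m$ in the free product,
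\begin{equation}\label{eq:wedge}
d(o,go)=\sum_{l=1}^m d(o,g_lo),
\end{equation}
and this number is $\|g\|$ if the word is cyclically reduced with $m\geq2$.

\begin{lemma}\label{lem:solvable}
Let a torsion-free group act without inversions on a simplicial tree, so that only the identity fixes two adjacent edges. Then every non-cyclic solvable subgroup $B$ fixes a vertex.
\end{lemma}
\begin{proof}
Let $A$ be a non-trivial abelian normal subgroup of $B$, and let $a\in A-\{1\}$. If $a$ is hyperbolic, then all its $B$-conjugates have the same axis. So $B$ acts faithfully on this axis and, being torsion-free, is cyclic. Hence $a$ is elliptic, and its fixed set is a vertex or an edge. This set is preserved by $A$, so it is the fixed set of $A$. It is therefore preserved, and so fixed, by $B$.
\end{proof}

\section{Conservative extensions}

\begin{definition}
A \emph{system} is a free factor preserving action $G\acting X$ on an $\ell^1$ product of pointed real trees indexed by $N$. It has \emph{size at most $\kappa$} if $G$ and all the $X_i$ have cardinality at most $\kappa$.

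A system $G'\acting X'$ is an \emph{extension} of $G\acting X$ if $G\leq G'$ and each $X_i$ is $G$-equivariantly a subtree of $X_i'$, with the same basepoint. The extension is \emph{conservative} if $G$ is malnormal in $G'$ (that is, $gGg^{-1}\cap G=\{1\}$ for all $g\in G'-G$) and every non-cyclic solvable subgroup of $G'$ is conjugate into $G$.
\end{definition}

By \eqref{eq:free}, we obtain a system if we complete the factors of a system, or if we take the factorwise union of a chain of systems. By \eqref{eq:free} and \eqref{eq:wedge}, the factorwise wedge of a family of systems is also a system. The empty wedge is the trivial group acting on a point.

\begin{lemma}\label{lem:conservative}
\begin{itemize}
\item[\rm(i)] An extension with $G'=G*K$ is conservative if all solvable subgroups of $K$ are cyclic, for instance if $K$ is free.
\item[\rm(ii)] A composition of conservative extensions is conservative. The union of a chain of conservative extensions is a conservative extension of each term.
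\end{itemize}
\end{lemma}
\begin{proof}
Free factors are malnormal, so (i) follows from Lemma~\ref{lem:solvable}. The statement about compositions is clear. Let $G$ be the union of a chain $(G_\alpha)$; each $G_\alpha$ is malnormal in $G$. Let $B\leq G$ be non-cyclic and solvable, with a non-trivial abelian normal subgroup $A$. Given $\alpha$, choose $\beta\geq\alpha$ with $A\cap G_\beta\neq\{1\}$. Malnormality gives first $A\leq G_\beta$ and then $B\leq G_\beta$. So $B$ is conjugate into $G_\alpha$.
\end{proof}

\begin{lemma}[Merging orbits]\label{lem:merge}
Every system $G\acting X$ has a conservative extension $G'\acting X'$ such that $X\subseteq G'o$ and $G'$ is the free product of $G$ with a free group of rank at most $|X|$. If $|N|=1$, then $G'$ is transitive on $X'$, and the inclusion $X\subseteq X'$ induces a bijection on orbits of directions.
\end{lemma}
\begin{proof}
Let $\{o\}\sqcup\{p_j:j\in J\}$ be a set of representatives for the $G$-orbits in $X$. Let $G'$ be the free product of $G$ with the free group on $\{t_j:j\in J\}$, viewed as a graph of groups with one vertex and a loop for each $j$. Construct $X_i'$ by Lemma~\ref{lem:glue}, attaching the loop $j$ to $X_i$ at $o_i$ and at $(p_j)_i$. Then $t_jo=p_j$. So $G'$ acts on the $\ell^1$ product $X'$, and $X\subseteq G'o$.

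It suffices to check \eqref{eq:free} for an element $g$ which is hyperbolic in the Bass--Serre tree, since all other elements are conjugate into $G$. Each end of an edge has an attaching point in every factor, and together these form a point of a copy of $X$. At the base vertex, the points which occur are $\gamma o$ and $\gamma p_j$, for $\gamma\in G$. As $G$ acts freely and the $p_j$ represent distinct orbits other than $Go$, a point $\gamma p_j$ belongs to only one edge. Every edge has an end of this second kind. So at some vertex of the axis of $g$ the two attaching points differ in some coordinate $i$, and $\|g\|_i>0$ by Lemma~\ref{lem:glue}(i).

The extension is conservative by Lemma~\ref{lem:conservative}. If $|N|=1$, then $X'=G'X=G'o$, and Lemma~\ref{lem:glue}(ii) applies.
\end{proof}

Fix a summable family $(\varepsilon_i)_{i\in N}$ of positive reals.

\begin{lemma}[Adding a relation]\label{lem:relation}
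Suppose that $|N|\geq2$. Let $G\acting X$ be a system of size at most $\kappa$, where $\kappa\geq\cc$. Let $g\in G-\{1\}$, and let $h\in G$ fix $o_k$ for some $k\in N$. Then there is a conservative extension of size at most $\kappa$ in which $h$ is a product of at most four conjugates of $g^{\pm1}$.
\end{lemma}
\begin{proof}
We may assume that $h\neq g$. Let $K=G*\la x\ra*\la y\ra$, with $x,y$ of infinite order. Let $K$ act on $X_k$ through the retraction $K\to G$ which kills $x$ and $y$. For $i\neq k$, let $K$ act on the wedge of $X_i$ with two lines, on which $x$ and $y$ translate by
\[
r_i=\varepsilon_i+\tfrac12\big(|g^{-1}h|_i+|g|_i\big)\qquad\text{and}\qquad s_i=\varepsilon_i+|g|_i
\]
respectively. These families are summable. By \eqref{eq:wedge}, an element of $K$ which is not conjugate into $G$ is hyperbolic in every factor $i\neq k$. So we have a system, and it is a conservative extension of $G\acting X$. Put
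\[
u=gxg^{-1}x^{-1},\qquad v=hygy^{-1}g^{-1}.
\]
The word $u$ is cyclically reduced, and $v$ is conjugate to the cyclically reduced word $(g^{-1}h)\,y\,g\,y^{-1}$. For $i\neq k$, we therefore have
\[
\|u\|_i=2|g|_i+2r_i=|g^{-1}h|_i+|g|_i+2s_i=\|v\|_i>0.
\]
On $X_k$, the element $u$ acts trivially and $v$ acts as $h$, so both fix $o_k$.

Let $G'=\la K,t\mid tut^{-1}=v\ra$, with Bass--Serre tree $S$. In $G'$, the element $h=tut^{-1}\cdot g\cdot yg^{-1}y^{-1}$ is a product of four conjugates of $g^{\pm1}$. We use Lemma~\ref{lem:glue} to make $G'$ act on each factor.
\begin{itemize}
\item For $i\neq k$, the edge space is a line, embedded as the axes of $u$ and of $v$ so that their directions of translation agree. We choose the embeddings so that $t$ sends the projection of $o_i$ on the first axis to its projection on the second. Then $|t|_i\leq\frac12(|u|_i+|v|_i)$.
\item For $i=k$, subdivide the loop. At the new vertex, place the segment $[0,1]$ with the trivial action of the edge group, and attach both of its ends at $o_k$. Then $|t|_k=1$.
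\end{itemize}
Thus $G'$ acts on the $\ell^1$ product. An element which is hyperbolic in $S$ has translation length at least $1$ in the factor $k$, by Lemma~\ref{lem:glue}(i), and every other element is conjugate into $K$. So we have a system, of size at most $\kappa$.

It remains to show that the extension is conservative. The syllable $x$ occurs exactly once in $u$, so $u$ is not a proper power in $K$. In the Bass--Serre tree of the torsion-free free product $K$, the stabiliser of the axis of $u$ is cyclic, and hence equal to $\la u\ra$. It follows that $\la u\ra$ is malnormal in $K$, and the same argument applies to $\la v\ra$. Comparing cyclically reduced forms shows that no non-trivial power of $u$ is conjugate in $K$ to a power of $v$, and that no non-trivial power of either is conjugate in $K$ into $G$.

Consequently, only the identity fixes two adjacent edges of $S$, and a non-trivial element of $G$ fixes only the base vertex. If $\gamma G\gamma^{-1}\cap G\neq\{1\}$, then $\gamma$ fixes the base vertex, so $\gamma\in K$ and therefore $\gamma\in G$. By Lemma~\ref{lem:solvable}, a non-cyclic solvable subgroup of $G'$ is conjugate into $K$, and hence into $G$.
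\end{proof}

\begin{theorem}\label{thm:embed}
Let $\kappa$ be infinite with $\kappa^{\aleph_0}=\kappa$. Every system $\Gamma\acting X$ of size at most $\kappa$ has a transitive conservative extension $G\acting\mathbf T_\kappa$. Either one of the following can be arranged:
\begin{itemize}
\item[\rm(a)] $G$ is the free product of $\Gamma$ with a free group of rank $\kappa$;
\item[\rm(b)] provided that $|N|\geq2$: for every $g\neq1$, each element of $G$ is a product of at most eight conjugates of $g^{\pm1}$. In particular, $G$ is simple.
\end{itemize}
\end{theorem}
\begin{proof}
We construct a chain $(G_\alpha\acting X^\alpha)_{\alpha\leq\omega_1}$ of conservative extensions, taking unions at limit ordinals. Let $G_0\acting X^0$ be the wedge of $\Gamma\acting X$ with $\kappa$ copies of $\Z$ acting on $\mathbf R$ by the translation $(\varepsilon_i)$. There are then at least $\kappa$ directions at each $o_i$.

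To pass from $\alpha$ to $\alpha+1$, first complete every factor and then apply Lemma~\ref{lem:merge}. In case (b), go on to apply Lemma~\ref{lem:relation} to each pair $g,h\in G_\alpha$ satisfying its hypotheses, one pair after another, again taking unions at limits. All these extensions are conservative by Lemma~\ref{lem:conservative}. Completions and $\ell^1$ products have cardinality at most $\kappa^{\aleph_0}=\kappa$, and $\aleph_1\leq\kappa$, so all the systems have size at most $\kappa$.

Let $G=G_{\omega_1}$. Any countable set of points in the factors of $X^{\omega_1}$ is present at some stage $\alpha<\omega_1$. So every Cauchy sequence in a factor converges, and every point of $X^{\omega_1}$ lies in some $X^\alpha\subseteq G_{\alpha+1}o$. Thus $G$ is transitive and each factor is complete and homogeneous. Each factor has at most $\kappa$ points and at least $\kappa$ directions at its basepoint, so it is isometric to $T_\kappa$.

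In case (a), we have only ever added free generators. In case (b), let $h\in G$ and choose distinct $k,l\in N$. By transitivity, there is $h_1\in G$ with $h_1o_k=ho_k$ and $h_1o_l=o_l$. Then $h=h_1\cdot h_1^{-1}h$, where the first term fixes $o_l$ and the second fixes $o_k$. By construction, each term is a product of at most four conjugates of $g^{\pm1}$.
\end{proof}

The purpose of conservativity is to control the stabilisers of flats.

\begin{proposition}\label{prop:flats}
Let $(H_j)_{j\in J}$ be non-cyclic essential subgroups of $\mathcal I$ acting freely on $\mathbf R$. Let $G\acting X$ be a conservative extension of the wedge of the systems $H_j\acting\mathbf R$, and let $F_j\subseteq X$ be the $j$-th copy of $\mathbf R$. Then $\Stab_G(F_j)=H_j$, and $(F_j)_{j\in J}$ is a set of representatives for the orbits of flats with non-cyclic essential stabiliser.
\end{proposition}
\begin{proof}
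By conservativity and Lemma~\ref{lem:solvable}, every non-cyclic solvable subgroup of $G$ is conjugate into some $H_j$. By malnormality, $gH_jg^{-1}\cap H_{j'}\neq\{1\}$ forces $j=j'$ and $g\in H_j$. The group $\Stab_G(F_j)$ is solvable and contains $H_j$, so these two facts show that it equals $H_j$. They also show that the $F_j$ lie in distinct orbits.

Let $F=X\cap\prod L_i$ be a flat whose stabiliser $B$ is non-cyclic and essential. After translating $F$, we have $B\leq H_j$ for some $j$. For each $i$, the line $L_i$ is the axis of some element of $B$. This element also preserves the $i$-th line of $F_j$, so the two lines coincide. Hence $F=F_j$.
\end{proof}

\section{The spectra of actions on $\R$-trees}

In this section $|N|=1$, so flats are lines. We prove the following two results in Sections~\ref{sec:proofA} and~\ref{sec:proofB}.

\begin{theorem}\label{thm:spectrum}
Let $\kappa\geq3$. A function $\iota$ is the spectrum of a free transitive action on a real tree of valence $\kappa$ if and only if it satisfies {\rm(S1)--(S3)}. It is the spectrum of such an action on $T_\kappa$ if and only if, in addition, $\kappa^{\aleph_0}=\kappa$.
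\end{theorem}

\begin{theorem}\label{thm:count}
Let $\kappa\geq3$ satisfy $\kappa^{\aleph_0}=\kappa$, and let $\iota$ satisfy {\rm(S1)} and {\rm(S2)}. Exactly $2^\kappa$ isomorphism classes of groups act freely and transitively on $T_\kappa$ with spectrum $\iota$.
\end{theorem}

\subsection{Reduced products}

Until the end of Section~\ref{sec:dense}, let $G$ act freely and transitively, with spectrum $\iota$, on a real tree $T$ of valence $\kappa\geq3$. Put $\mu=\max\{\kappa,\cc\}$.

Identify $G$ with $T$ by an orbit map and write $|g|=d(1,g)$. Let $D$ be the set of directions at $1$, and let $\delta(g)\in D$ be the direction containing $g\neq1$. A product $g_1\cdots g_m$ of non-trivial elements is \emph{reduced} if $\delta(g_l^{-1})\neq\delta(g_{l+1})$ for all $l<m$. The points $1,g_1,g_1g_2,\dots$ then lie in this order on a geodesic. By homogeneity, every segment can be prolonged by a fixed amount, so each $\xi\in D$ is entered by a geodesic ray $R_\xi\colon[0,\infty)\to T$ starting at $1$.

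\begin{lemma}\label{lem:words}
We have $|G|=\mu$. Moreover, for all $r>0$ and $\xi,\eta\in D$, the set
\[
E(r,\xi,\eta)=\{z\in G:|z|=r,\ \delta(z)=\xi,\ \delta(z^{-1})=\eta\}
\]
has cardinality $\mu$.
\end{lemma}
\begin{proof}
Let $K$ be the subgroup generated by the points of the rays $R_\xi$, so that $|K|\leq\mu$. A point $x$ of a segment has a neighbourhood in that segment which is covered by at most two rays $xR_\xi$, and so lies in $xK$. Thus the coset $xK$ is locally constant along segments. Hence $K=G$ and $|G|\leq\mu$.

Next we show that $E(r,\xi,\eta)\neq\emptyset$. Choose $u\in\xi$ of length $r/3$. Choose $p,p'$ of length $r/3$ such that $\delta(p)$, $\delta(p')$ and $\delta(u^{-1})$ are distinct. Write $[1,p^{-1}]\cap[1,p'^{-1}]=[1,c]$, so that $|c|<r/3$, and put $q=pc$ and $q'=p'c$. Then $q\in[1,p]$ and $q'\in[1,p']$ have the same positive length, and $\delta(q^{-1})\neq\delta(q'^{-1})$. Choose $v\in\eta$ of length $r-|u|-|q|$. One of the products $uqv^{-1}$ and $uq'v^{-1}$ is reduced, and that one lies in $E(r,\xi,\eta)$.

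Finally, let $0<s<r$ and let $\theta\in D$ be such that $R_\xi(s)\theta$ is neither of the two directions along $R_\xi$ at $R_\xi(s)$. For $z\in E(r-s,\theta,\eta)$, the element $R_\xi(s)z$ lies in $E(r,\xi,\eta)$, and it determines $s$ and $\theta$. There are $\mu$ pairs $(s,\theta)$.
\end{proof}

The use of convergent infinite products to create directions follows \cite[Section~4.4]{Az}.

\begin{lemma}\label{lem:complete}
If $T$ is complete, then $\kappa^{\aleph_0}=\kappa$.
\end{lemma}
\begin{proof}
Fix distinct $\xi,\eta\in D$. For any choice of $z_n\in E(2^{-n},\xi,\eta)$, $n\geq1$, the products $z_1\cdots z_n$ are reduced and converge to some $z\in T$ with $|z|=1$. The point of $[1,z^{-1}]$ at distance $2^{-n}$ from $1$ is $z^{-1}z_1\cdots z_n$. So two sequences which give the same direction $\delta(z^{-1})$ are eventually equal.

Identify $E(2^{-n},\xi,\eta)$ with $\mu^n$, using Lemma~\ref{lem:words}. The sequences $(f|_n)_n$, for $f\in\mu^\omega$, are pairwise not eventually equal. Hence $\kappa\geq\mu^{\aleph_0}=\kappa^{\aleph_0}$.
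\end{proof}

\subsection{Lines with cyclic stabilisers}

\begin{proposition}\label{prop:cyclic}
The spectrum $\iota$ satisfies {\rm(S1)}.
\end{proposition}
\begin{proof}
There are at most $\mu$ axes and at most $\mu^{\aleph_0}=\kappa^{\aleph_0}$ lines, so only the lower bounds need proof. Fix $\lambda>0$ and put $\varepsilon=\lambda/10$. Choose distinct $\xi,\eta,\theta\in D$ and an element $a\in E(\varepsilon,\xi,\eta)$. Its axis $A$ passes through all the powers of $a$, and $\|a\|=\varepsilon$. By Lemma~\ref{lem:overlap}, two translates of $A$ which share a segment of length $2\varepsilon$ are equal. Put $E=E(2\varepsilon,\theta,\theta)$.

For $z\in E$, let $g_z=a^8z$. The product $a^8za^8z\cdots$ is reduced, so $\|g_z\|=\lambda$ and the axis $L_z$ of $g_z$ contains $[1,g_z]$. As $\theta\notin\{\xi,\eta\}$, we have $L_z\cap A=[1,a^8]$. Thus $L_z$ consists of the \emph{blocks} $g_z^k[1,a^8]=L_z\cap g_z^kA$, of length $8\varepsilon$, separated by gaps of length $2\varepsilon$.

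Suppose that $hL_z=L_{z'}$. The segment $h[1,a^8]$ overlaps some block of $L_{z'}$ in length at least $3\varepsilon$. So $hA=g_{z'}^kA$ for some $k$, and intersecting with $L_{z'}$ gives $h[1,a^8]=g_{z'}^k[1,a^8]$. Now $g_{z'}^{-k}h$ fixes the midpoint of $[1,a^8]$, so $h=g_{z'}^k$. It follows that $L_z=L_{z'}$, and hence $z=z'$. So the lines $L_z$ lie in distinct orbits and $\Stab_G(L_z)=\la g_z\ra$. This proves that $\iota(\lambda\Z)\geq|E|=\mu$.

For a sequence $\mathbf z=(z_n)$ in $E$, let $L_{\mathbf z}$ be the line through all the points $a^{-n}$ and $a^8z_1\cdots a^8z_n$. It meets $A$ in a ray with endpoint $a^8$. The rest of $L_{\mathbf z}$ consists of gaps and blocks as above, each block being the whole intersection of $L_{\mathbf z}$ with a translate of $A$. So $A$ is the only translate of $A$ which meets $L_{\mathbf z}$ in a ray. If $hL_{\mathbf z}=L_{\mathbf z'}$, then $h$ must fix $a^8$, so $h=1$ and $\mathbf z=\mathbf z'$. This proves that $\iota(\{0\})\geq\mu^{\aleph_0}$.
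\end{proof}

\subsection{Dense lines}\label{sec:dense}

The way in which the next proof finds a dense line is adapted from \cite[Section~4.4]{Az}.

\begin{proposition}\label{prop:dense}
The spectrum $\iota$ satisfies {\rm(S2)} and {\rm(S3)}.
\end{proposition}
\begin{proof}
Let $L$ be a dense line whose stabiliser acts as $H$. The translates of $L$ through $1$ are the lines $x^{-1}L$ with $x\in L$. Two of these agree exactly when the corresponding points are in the same $\Stab_G(L)$-orbit, so there are $[\R:H]$ of them. By Lemma~\ref{lem:overlap}, distinct dense lines through $1$ use disjoint pairs of directions. So $\sigma(\iota)$ is the number of directions at $1$ along dense lines, which proves (S2).

Now suppose that $\kappa<\cc$, and let $\gamma\colon[0,\ell]\to T$ be a geodesic. Call $t\in(0,\ell)$ \emph{regular} if $\gamma$ maps a neighbourhood of $t$ into a dense line. The other points form a closed subset $\Sigma$ of $(0,\ell)$. We claim that $\Sigma$ is countable.

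If not, then $|\Sigma|=\cc$. For each $t\in\Sigma$, there are $\xi\in D$ and a rational $\varepsilon>0$ such that
\[
\gamma(t+s)=\gamma(t)R_\xi(s)\qquad\text{for all }s\in[0,\varepsilon].
\]
There are fewer than $\cc$ pairs $(\xi,\varepsilon)$, so one pair works for an uncountable set $P\subseteq\Sigma$. We may assume that $P$ has diameter at most $\varepsilon/2$. Choose $t_0\in P$ such that $P'=P\cap(t_0,\ell)$ is uncountable. For $t\in P'$, the element $\gamma(t)\gamma(t_0)^{-1}$ sends $\gamma(t_0+s)$ to $\gamma(t+s)$ for all $s\in[0,\varepsilon]$. So it has translation length $t-t_0\leq\varepsilon/2$, and its axis contains $\gamma([t_0,t_0+\varepsilon])$. By Lemma~\ref{lem:overlap}, these uncountably many elements have a common axis, which is therefore dense. Then the points of $P'$ are regular. This contradiction proves the claim.

Suppose that $\sigma(\iota)<4$, so that at most one dense line passes through each point. By Lemma~\ref{lem:overlap}, $\gamma$ maps the closure of any interval of regular points into a single dense line. If $\Sigma\neq\emptyset$ then, being closed and countable, it has an isolated point $t$. The two sides of $t$ map into dense lines through $\gamma(t)$. These must coincide, so $t$ is regular, which is absurd. Hence $\Sigma=\emptyset$, and every segment lies in a dense line. But then $T$ is the unique dense line through $1$, contradicting $\kappa\geq3$.
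\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectrum}}\label{sec:proofA}

\begin{proof}
Necessity follows from Lemma~\ref{lem:complete} and Propositions~\ref{prop:cyclic} and~\ref{prop:dense}.

Conversely, let $\iota$ satisfy (S1)--(S3) and put $\sigma=\sigma(\iota)$. Let $(H_j)_{j\in J}$ list each dense subgroup $H$ exactly $\iota(H)$ times, and let $\mathcal W$ be the wedge of the actions $H_j\acting\R$. By Lemma~\ref{lem:glue}(ii), $\mathcal W$ has $\sigma$ orbits of directions. By Propositions~\ref{prop:flats} and~\ref{prop:cyclic}, any transitive conservative extension of $\mathcal W$ of valence $\kappa$ has spectrum $\iota$. It remains to find one. Note that the valence in a free transitive action equals the number of orbits of directions.

If $\kappa^{\aleph_0}=\kappa$, then Theorem~\ref{thm:embed}(a) gives such an extension on $T_\kappa$.

For any $\kappa\geq\cc$, take the wedge of $\mathcal W$ with $\kappa$ copies of $\Z\acting\R$ and apply Lemma~\ref{lem:merge}. The valence is $\sigma+\kappa\cdot\cc=\kappa$.

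Finally, let $\kappa<\cc$. Applying Lemma~\ref{lem:merge} to $\mathcal W$ gives a transitive conservative extension of valence $\sigma$, where $4\leq\sigma\leq\kappa$. We now add directions one at a time. Let $G\acting X$ be a transitive system whose valence is at least $4$ and less than $\cc$. By Lemma~\ref{lem:complete}, there is a point $p\in\overline X-X$ in the completion. The set $X^+=X\cup Gp$ is connected, so it is a real tree, and $G$ acts freely on it. As $X$ is dense in $X^+$, the points of $X$ acquire no new directions. There is exactly one direction at $p$, because $X^+-\{p\}$ is connected. So $X^+$ has exactly one new orbit of directions. Applying Lemma~\ref{lem:merge} to $X^+$ gives a transitive conservative extension of $G\acting X$ with exactly one new direction at $o$.

Choose a cardinal $\nu$ with $\sigma+\nu=\kappa$, and iterate this step $\nu$ times, taking unions at limit ordinals. A union of transitive systems is transitive, and each of its directions at $o$ comes from an earlier stage. So the valence at stage $\alpha\leq\nu$ is $\sigma+|\alpha|$, and at the last stage it is $\kappa$.

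In all three cases, the group is the free product of $\ast_jH_j$ with a free group.
\end{proof}

\begin{remark}\label{rem:five}
Here is the example of valence $5$. The group $\R*\R$ acts freely and transitively on a tree $X$ of valence $4$. Let $p\in\overline X-X$ be the limit of an infinite word whose syllables alternate between the two factors. Glue copies of $X^+$ along the Bass--Serre tree of $\R*\R*\la t\ra$, so that $to=p$. Each point of the resulting tree lies in exactly two copies of $X^+$, once as a point of $X$ and once as a leaf. So it has $4+1$ directions, and the action is free and transitive.

The proof of \cite[Theorem~4.2]{Az} takes a line $L$ with transitive stabiliser, and asserts that the points joined to $o$ without overlapping any translate of $L$ form a subtree of valence $\kappa-2$. In our example, that subtree has valence $2$. The fifth direction does not run along a translate of $L$, yet every segment from $o$ in that direction overlaps such translates. Uniqueness also fails for even $\kappa\geq6$, since Theorem~\ref{thm:spectrum} allows both $\iota(\R)=2$ and $\iota(\R)=3$.
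\end{remark}

\subsection{Proof of Theorem~\ref{thm:count}}\label{sec:proofB}

We encode graphs by means of infinite systems of equations, an idea which goes back to Higman \cite{Hi} and Dudley \cite{Du}.

Let $V$ be the fundamental group of the closed orientable surface of genus $2$. It acts freely and with dense orbits on a real tree $(Y,o)$: one can take the tree dual to a minimal filling measured lamination \cite{MS}. Write $|e|=d(o,eo)$. Since $Vo$ is dense, $|Y|=\cc$, and $V$ is generated by $\{e:|e|<\varepsilon\}$ for every $\varepsilon>0$. Fix a non-zero homomorphism $\chi\colon V\to\Z$. Starting from $\ell_0=1$, we can recursively choose $e_n\in V$ with $\chi(e_n)\neq0$ and $4|e_n|<\ell_n$, and put
\[
b_n=\chi(e_n)^2,\qquad m_n=3b_n,\qquad \ell_{n+1}=\frac{\ell_n-4|e_n|}{m_n}.
\]

Let $\Delta$ be a simple graph with $\kappa$ vertices. For each vertex $w$, take a copy $V_w\acting Y_w$ of $V\acting Y$, and let $e_{w,n}$ be the copy of $e_n$. For each edge $f$, order its endpoints as $w,w'$ and put $c_{f,n}=[e_{w,n},e_{w',n}]$. Let $\Gamma_n\acting Z_n$ be the wedge of all the $V_w\acting Y_w$ with, for each edge $f$, a cyclic group $\la y_{f,n}\ra$ translating a line by $\ell_n$. Define $\Phi_n\colon\Gamma_n\to\Gamma_{n+1}$ to be the identity on each $V_w$, with
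\begin{equation}\label{eq:subst}
\Phi_n(y_{f,n})=y_{f,n+1}\,c_{f,n}\,y_{f,n+1}^{\,m_n-1}.
\end{equation}

\begin{lemma}\label{lem:graph}
The maps $\Phi_n$ are injective. The union $\Gamma_\Delta=\bigcup\Gamma_n$ acts freely on a real tree $Z$ of cardinality at most $\kappa$, and all its solvable subgroups are cyclic.
\end{lemma}
\begin{proof}
By \eqref{eq:wedge}, the element \eqref{eq:subst} moves $o$ a distance $m_n\ell_{n+1}+4|e_n|=\ell_n$. So there is a $\Phi_n$-equivariant map $Z_n\to Z_{n+1}$ which is the identity on each $Y_w$ and is isometric on each segment $[o,y_{f,n}o]$. The word \eqref{eq:subst} begins and ends with $y_{f,n+1}$, so this map is injective on directions at $o$. A geodesic in $Z_n$ is a finite concatenation of segments which are mapped isometrically and which meet at points of $\Gamma_no$. Its image is therefore a geodesic, and the map is an isometric embedding. By freeness, $\Phi_n$ is injective, and $\Gamma_\Delta$ acts freely on $Z=\bigcup Z_n$.

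A non-trivial solvable subgroup preserves the common axis of a non-trivial abelian normal subgroup. So it suffices to show that $Z$ has no dense line $L$. Such a line is an axis, and so lies in some $Z_n$. It contains either a non-degenerate segment of a translate of some $Y_w$, or a whole translate of some $[o,y_{f,n}o]$. By \eqref{eq:subst}, the second alternative implies the first. So we may assume that $L\cap Y_w$ is non-degenerate. Every sufficiently short translation $g\in\Stab(L)$ then makes $gY_w\cap Y_w$ non-degenerate, so $g\in V_w$ by Lemma~\ref{lem:glue}(ii). These translations generate $\Stab(L)$. This is impossible, since abelian subgroups of $V$ are cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
All the groups in question have cardinality $\kappa$, so there are at most $2^\kappa$ of them up to isomorphism.

Let $\mathcal W$ be as in Section~\ref{sec:proofA}. Its wedge with $\Gamma_\Delta\acting Z$ is a conservative extension of $\mathcal W$, by Lemmas~\ref{lem:conservative} and~\ref{lem:graph}. Theorem~\ref{thm:embed}(a) now gives a free transitive action on $T_\kappa$, with spectrum $\iota$, of a group
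\[
G_\Delta=\Gamma_\Delta*(\ast_jH_j)*\mathbb F,
\]
where $\mathbb F$ is free. There are $2^\kappa$ isomorphism classes of graphs with $\kappa$ vertices, so it suffices to recover $\Delta$ from the abstract group $G_\Delta$.

A subgroup isomorphic to $V$ is finitely generated, so it lies in some $\Gamma_n*(\ast_jH_j)*\mathbb F$. It is non-abelian and freely indecomposable, so it is conjugate into some $V_w$ by Kurosh's theorem. As $V$ is co-Hopfian, it is conjugate to $V_w$. Distinct $V_w$ are not conjugate. Thus the vertices of $\Delta$ correspond to the conjugacy classes of subgroups isomorphic to $V$.

Let $\mathcal H$ be the integral Heisenberg group, with standard generators $\mathsf a,\mathsf b$, and let $\pi\colon\mathcal H\to\Z^2$ be its abelianisation. We claim that distinct vertices $w,w'$ are non-adjacent if and only if the following holds.
\begin{quote}
For all homomorphisms $\psi\colon V_w\to\Z$ and $\psi'\colon V_{w'}\to\Z$, there is a homomorphism $\rho\colon G_\Delta\to\mathcal H$ with $\pi\rho|_{V_w}=(\psi,0)$ and $\pi\rho|_{V_{w'}}=(0,\psi')$.
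\end{quote}
This property depends only on the conjugacy classes of $V_w$ and $V_{w'}$, so the claim will finish the proof.

If $w,w'$ are non-adjacent, let $\rho=\mathsf a^\psi$ on $V_w$, let $\rho=\mathsf b^{\psi'}$ on $V_{w'}$, and let $\rho$ kill all other generators. Then $\rho$ kills every $c_{f,n}$, so it is compatible with \eqref{eq:subst}.

Suppose instead that $w,w'$ span an edge $f$, and that $\rho$ exists for $\psi=\psi'=\chi$. Then $\rho(c_{f,n})=[\mathsf a,\mathsf b]^{\pm b_n}$. By \eqref{eq:subst}, we have $\pi\rho(y_{f,n})=m_n\,\pi\rho(y_{f,n+1})$ for all $n$, so all these vectors vanish. Hence $\rho(y_{f,n})=[\mathsf a,\mathsf b]^{s_n}$ for integers $s_n$ satisfying
\[
s_n=\pm b_n+3b_ns_{n+1}.
\]
This equation forces $s_n\neq0$ and $|s_{n+1}|\leq(|s_n|+1)/3<|s_n|$ for every $n$, which is impossible.
\end{proof}

\section{Simple groups acting on products of $\R$-trees}

In this section $|N|\geq2$, and $\kappa$ is an infinite cardinal with $\kappa^{\aleph_0}=\kappa$.

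\subsection{Prescribing the flat stabilisers}

\begin{theorem}\label{thm:flats}
Let $(H_j)_{j\in J}$, with $|J|\leq\kappa$, be non-cyclic essential subgroups of $\mathcal I$ acting freely on $\mathbf R$. There are a transitive system $G\acting\mathbf T_\kappa$, with $G$ simple, and flats $(F_j)_{j\in J}$ such that:
\begin{itemize}
\item[\rm(i)] $\Stab_G(F_j)\acting F_j$ is isomorphic to $H_j\acting\mathbf R$;
\item[\rm(ii)] every flat with non-cyclic essential stabiliser is a translate of exactly one $F_j$;
\item[\rm(iii)] every non-cyclic solvable subgroup of $G$ is conjugate into some $\Stab_G(F_j)$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $|H_j|\leq\cc\leq\kappa$, so the wedge of the systems $H_j\acting\mathbf R$ has size at most $\kappa$. Apply Theorem~\ref{thm:embed}(b) to it. The three properties follow from Proposition~\ref{prop:flats} and its proof.
\end{proof}

\begin{corollary}\label{cor:many}
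Exactly $2^\kappa$ isomorphism classes of simple groups act freely and transitively on $\mathbf T_\kappa$.
\end{corollary}
\begin{proof}
The upper bound holds because $|\mathbf T_\kappa|=\kappa$. Let $K$ be any of the $2^\kappa$ groups which act freely and transitively on $T_\kappa$. It is non-abelian, and the centralisers of its non-trivial elements are abelian, since they preserve axes. Let $\Gamma=K\times\Z$ act on $T_\kappa\times\R$, with any remaining factors being points. Let $G$ be a simple extension given by Theorem~\ref{thm:embed}(b).

If $g\neq1$ lies in a non-cyclic abelian subgroup of $G$, then after conjugation $g\in\Gamma$, and $C_G(g)=C_\Gamma(g)$ by malnormality. This centraliser is $\Gamma$ if $g\in\{1\}\times\Z$, and is abelian otherwise. So the non-abelian centralisers of such elements are exactly the conjugates of $\Gamma$. Thus $G$ determines $\Gamma$, and hence $K=\Gamma/Z(\Gamma)$, up to isomorphism.
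\end{proof}

\begin{remark}\label{rem:sharp}
The hypotheses of Theorem~\ref{thm:flats} cannot be relaxed. In a transitive system on $\mathbf T_\kappa$, the subgroup fixing $o_l$ for all $l\neq i$ acts freely and transitively on the $i$-th factor. So for $\kappa\geq3$, Lemma~\ref{lem:complete} forces $\kappa^{\aleph_0}=\kappa$. There are then only $\kappa$ flats, which forces $|J|\leq\kappa$.

Finally, a group acting freely and transitively on a single tree of valence at least $3$ is never simple. By Proposition~\ref{prop:cyclic}, some $g\neq1$ generates the stabiliser of its axis. By Lemma~\ref{lem:overlap}, an element which moves two sufficiently distant points of this axis by a bounded amount lies in $\la g\ra$. So $g$ is a loxodromic WPD element. A group which has such an element and is not virtually cyclic is SQ-universal \cite{DGO}, and in particular is not simple.
\end{remark}

\subsection{Embedding BMW groups}

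Let $H$ be a BMW group acting on $S_1\times S_2$. We give the trees $S_i$ edges of length $1$ and give their product the $\ell^1$ metric. The $1$-skeleton is the Cayley graph of $H$, and the metric restricts to the word metric on its vertices.

\begin{corollary}\label{cor:BMW}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $H$ is torsion-free;
\item[\rm(ii)] $H$ is a subgroup of a simple group acting freely and transitively on $T_\cc\times T_\cc$, and there is an $H$-equivariant isometric embedding $S_1\times S_2\hookrightarrow T_\cc\times T_\cc$;
\item[\rm(iii)] $H$ acts freely on some $\ell^1$ product of two real trees.
\end{itemize}
\end{corollary}
\begin{proof}
If $h\in H$ is elliptic in both $S_1$ and $S_2$, then $h^2$ fixes a vertex of each, so $h^2=1$. Hence (i) implies that $H\acting S_1\times S_2$ is a system, and Theorem~\ref{thm:embed}(b) gives (ii). Clearly (ii) implies (iii).

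If $H$ has torsion then, by the first sentence of the proof, it contains an involution $h$. Suppose that $H$ acts on an $\ell^1$ product of two real trees, not necessarily preserving the factors, and let $x$ be any point. Then $h$ preserves the set
\[
\{z:d(x,z)+d(z,hx)=d(x,hx)\},
\]
which is a product of two segments. The centre of this rectangle is its unique point minimising the maximal distance to its other points, so $h$ fixes the centre. Thus (iii) implies (i).
\end{proof}

\begin{thebibliography}{CRHK24}
\bibitem[Azu25a]{Az} P.~Azuelos. A guide to constructing free transitive actions on median spaces. Preprint, arXiv:2507.22230, 2025.

\bibitem[Azu25b]{Az2} P.~Azuelos. Uncountably many homogeneous real trees with the same valence. Preprint, arXiv:2511.03722, 2025.

\bibitem[Bas10]{Ba} \c{S}.~A. Basarab. Embedding theorems for actions on generalized trees, I. Preprint, arXiv:1003.4652, 2010.

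\bibitem[BM00]{BM} M.~Burger and S.~Mozes. Lattices in product of trees. \emph{Publ. Math. IH\'ES}, 92:151--194, 2000.

\bibitem[BP10]{BP} V.~N. Berestovski\u{\i} and C.~P. Plaut. Covering $\R$-trees, $\R$-free groups, and dendrites. \emph{Adv. Math.}, 224(5):1765--1783, 2010.

\bibitem[Chi01]{Ch} I.~Chiswell. \emph{Introduction to $\Lambda$-trees}. World Scientific, 2001.

\bibitem[CM10]{CM10} I.~Chiswell and T.~M\"uller. Embedding theorems for tree-free groups. \emph{Math. Proc. Cambridge Philos. Soc.}, 149(1):127--146, 2010.

\bibitem[CM12]{CM12} I.~Chiswell and T.~M\"uller. \emph{A Universal Construction for Groups Acting Freely on Real Trees}. Cambridge University Press, 2012.

\bibitem[CRHK24]{CRHK} M.~Casals-Ruiz, M.~Hagen and I.~Kazachkov. Real cubings and asymptotic cones of hierarchically hyperbolic groups. Preprint, 2024.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.}, 245(1156), 2017.

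\bibitem[Dud61]{Du} R.~M. Dudley. Continuity of homomorphisms. \emph{Duke Math. J.}, 28:587--594, 1961.

\bibitem[Gui04]{Gu} V.~Guirardel. Limit groups and groups acting freely on $\R^n$-trees. \emph{Geom. Topol.}, 8:1427--1470, 2004.

\bibitem[Hig52]{Hi} G.~Higman. Unrestricted free products, and varieties of topological groups. \emph{J. London Math. Soc.}, 27:73--81, 1952.

\bibitem[HNN49]{HNN} G.~Higman, B.~H. Neumann and H.~Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.}, 24:247--254, 1949.

\bibitem[Lev94]{Le} G.~Levitt. Graphs of actions on $\R$-trees. \emph{Comment. Math. Helv.}, 69:28--38, 1994.

\bibitem[MNO92]{MNO} J.~C. Mayer, J.~Nikiel and L.~G. Oversteegen. Universal spaces for $\R$-trees. \emph{Trans. Amer. Math. Soc.}, 334(1):411--432, 1992.

\bibitem[MS91]{MS} J.~W. Morgan and P.~B. Shalen. Free actions of surface groups on $\R$-trees. \emph{Topology}, 30(2):143--154, 1991.

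\bibitem[Nik89]{Ni} J.~Nikiel. Topologies on pseudo-trees and applications. \emph{Mem. Amer. Math. Soc.}, 82(416), 1989.

\bibitem[Ser80]{Se} J.-P. Serre. \emph{Trees}. Springer, 1980.
\end{thebibliography}

\end{document}
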